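\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{On minimal separators with few edges\\ in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Yu proved that a graph with $n$ vertices and fewer than $2n-3$ edges has an independent cut, and Kaneko conjectured that fewer than $3n-6$ edges force a forest cut. The common generalization, that fewer than $kn-\binom{k+1}{2}$ edges force a $(k-2)$-degenerate cut, is false for large $k$. We prove that the edge count it predicts is nevertheless correct for every $k\geq2$: if such a graph contains $K_k$, then it has a minimal separator with no more edges than a $(k-2)$-degenerate graph of the same order can have. The threshold is sharp, and without the clique it changes by at most an additive constant. In particular, every connected graph with fewer than $3n-6$ edges has a minimal separator in which one component is a tree and each other component has at most one cycle. This proves Kaneko's conjecture for graphs whose cycle space is generated by triangles, but not in general.
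\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A set $S$ of vertices of $G=(V,E)$ is a \emph{cut} if $G-S$ is disconnected; the empty set is a cut of a disconnected graph. We write $G|_S$ for the subgraph induced on $S$, and call a cut \emph{independent}, a \emph{forest cut}, \emph{bipartite} or \emph{$d$-degenerate} according to the structure of $G|_S$.

The study of such cuts in sparse graphs starts from the following answer to a question of Caro~\cite{CY}.

\begin{theorem}[Chen, Yu, 2002]\label{thm:CY}
A graph with $n\geq2$ vertices and fewer than $2n-3$ edges has an independent cut.
\end{theorem}

The next case was proposed by Kaneko in 2003 (see~\cite{HRR}) and rediscovered by Chernyshev, Rauch and Rautenbach~\cite{CRR}. Its bipartite relaxation is due to Bogdanov, Neustroeva, Sokolov, Volostnov, Russkin and Voronov~\cite{BNS}.

\begin{conjecture}\label{cnj:forest}
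A graph with $n\geq3$ vertices and fewer than $3n-6$ edges has a forest cut.
\end{conjecture}

\begin{conjecture}\label{cnj:bip}
A graph with $n\geq3$ vertices and fewer than $3n-6$ edges has a bipartite cut.
\end{conjecture}

Conjecture~\ref{cnj:forest} is known for planar graphs~\cite{CRR}. For general graphs, the published sufficient conditions all stay well below the slope $3$, even when the requirement on the cut is weakened:
\begin{itemize}
\item $|E|<\frac{11n-18}{5}$ \cite{CRR}, $|E|<\frac{9n-15}{4}$ \cite{Botler} and $|E|<\frac{19n-28}{8}$ \cite{BNS} for forest cuts;
\item $|E|<\frac{80n-134}{31}$ for bipartite cuts \cite{BNS};
\item $|E|<\frac{27n-35}{10}$ for $2$-degenerate cuts \cite{HRR}.
\end{itemize}

Theorem~\ref{thm:CY} and Conjecture~\ref{cnj:forest} are the cases $k=2,3$ of one statement: fewer than $kn-\binom{k+1}{2}$ edges force a $(k-2)$-degenerate cut. Aubian, Bonamy, Bourneuf, Fontaine and Picasarri-Arrieta~\cite{ABB}, using a construction from~\cite{BRRS}, showed that this statement is far from true for large $k$. There are arbitrarily large graphs with only $(1+o(1))kn/2$ edges in which every cut contains $K_k$. This leaves the question whether Theorem~\ref{thm:CY} has any extension to all $k$ at the natural threshold. We show that it does.

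A component $C$ of $G-S$ is \emph{full} if every vertex of $S$ has a neighbor in $C$. As usual, $S$ is a \emph{minimal separator} if $G-S$ has at least two full components. Every cut contains a minimal separator, and a $(k-2)$-degenerate graph on $s\geq k-2$ vertices has at most $(k-2)s-\binom{k-1}{2}$ edges. So the false statement above predicts a minimal separator with at most that many edges. Our main result is that this prediction is correct.

\begin{theorem}\label{thm:main}
Let $k\geq2$, and let $G$ be a graph on $n$ vertices that contains $K_k$ and has fewer than $kn-\binom{k+1}{2}$ edges. Then $G$ has a minimal separator $S$ with the following properties.
\begin{itemize}
\item[(a)] Every set $X\subseteq S$ spans at most $(k-2)|X|$ edges.
\item[(b)] If $|S|\geq k-2$, then $S$ spans at most $(k-2)|S|-\binom{k-1}{2}$ edges.
\end{itemize}
The same conclusion holds for every graph with at most $kn-2k^2$ edges, whether or not it contains $K_k$.
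\end{theorem}

The threshold is sharp for every $k$. The join of $K_k$ with an independent set of size $n-k\geq2$ has exactly $kn-\binom{k+1}{2}$ edges, and its only minimal separator is the clique $K_k$, which exceeds the bound in (b) by one. The join of $K_{k-1}$ with an independent set shows that the bound in (b) cannot be lowered. Minimality is an essential part of the statement, since the edge density of an arbitrary cut can often be decreased by adding irrelevant vertices.

For $k=2$ we recover Theorem~\ref{thm:CY}. For $k=3$ the assumption on cliques can be dropped, and we obtain the following averaged form of Conjecture~\ref{cnj:forest} at its exact threshold.

\begin{theorem}\label{thm:three}
Let $G$ be a connected graph with $n\geq3$ vertices and fewer than $3n-6$ edges. Then $G$ has a minimal separator $S$ that spans at most $|S|-1$ edges, and in which every component of $G|_S$ contains at most one cycle.
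\end{theorem}

As in Conjecture~\ref{cnj:forest}, both $3$-trees and planar triangulations show that $3n-6$ is best possible. The cut in Theorem~\ref{thm:three} is $2$-degenerate, so the slope $27/10$ of~\cite{HRR} improves to $3$.

The cycles that remain in $S$ are controlled by a homological parameter. Let $b(G)$ be the dimension over $\mathbb F_2$ of the cycle space of $G$ modulo the subspace spanned by triangles.

\begin{theorem}\label{thm:cycles}
A graph $G$ with $n\geq3$ vertices and fewer than $3n-6$ edges has a cut that contains at most $b(G)$ cycles. In particular, Conjecture~\ref{cnj:forest} holds for all graphs whose cycle space is generated by triangles.
\end{theorem}

This implies the planar case proved in~\cite{CRR} (see Remark~\ref{rmk:planar}). We add a short complementary result on bipartite cuts.

\begin{theorem}\label{thm:bip}
Conjecture~\ref{cnj:bip} holds for all graphs of fractional chromatic number at most $4$.
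\end{theorem}

We do not prove Conjecture~\ref{cnj:forest} or Conjecture~\ref{cnj:bip} in full.

The proof of Theorem~\ref{thm:main} grows one side of the separator a vertex at a time. This idea goes back to the contraction argument of~\cite{CY}. Clinch, Garamv\"olgyi, Haslegrave, Huynh, Legersk\'y and Nixon~\cite{CGH} refined it for $k=2$, choosing at each step one of two contractions so that flexibility in the plane is preserved. We replace flexibility by a family of counting inequalities (Section~\ref{sec:adm}). When the growth stops, we uncross the obstructions at all vertices of the separator simultaneously (Section~\ref{sec:min}). The sharp bound (b) comes from adding two of the resulting inequalities (Section~\ref{sec:est}). Theorems~\ref{thm:three}--\ref{thm:bip} are proved in Section~\ref{sec:app}.

\section{Preliminaries}

Fix $k\geq2$ and a graph $G=(V,E)$. For $X\subseteq V$, let $e(X)$ be the number of edges of $G|_X$. Let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$, and put $N[X]=X\cup N(X)$. For disjoint sets $X,X'$, let $e(X,X')$ be the number of edges between them. For a vertex $x$, let $e(x,X)$ be the number of neighbors of $x$ in $X$; here $x$ may belong to $X$. We write $X+x$ and $X-x$ for $X\cup\{x\}$ and $X\setminus\{x\}$.

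Following~\cite{BNS}, we measure sparsity by a \emph{quality function}, in our case
\[
q(X)=k|X|-e(X).
\]

To keep the growing side from dominating the graph, we protect a small set of vertices.

\begin{definition}
An anchor is a set $A\subseteq V$ that is either a clique of size $k$ or the closed neighborhood $N[v]$ of a vertex.
\end{definition}

\begin{lemma}\label{lm:anchor}
Under either hypothesis of Theorem~\ref{thm:main}, there is an anchor $A$ with $q(A)<q(V)$.
\end{lemma}

\begin{proof}
A clique of size $k$ has quality $\binom{k+1}{2}$, which settles the first case. In the second case $q(V)\geq2k^2$, and some vertex $v$ has degree $d\leq2k-1$. Then
\[
q(N[v])\leq k+(k-1)d\leq 2k^2-2k+1<q(V).\qedhere
\]
\end{proof}

Until the end of Section~\ref{sec:est} we fix such an anchor $A$. Among the sets containing $A$, consider those of minimum quality, and let $K$ be an inclusion-maximal one. Put $Y=V\setminus K$. Since $q(K)\leq q(A)<q(V)$, the set $Y$ is non-empty. By the choice of $K$,
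\begin{equation}\label{eq:root}
k|Z|-e(Z)-e(Z,K)=q(K\cup Z)-q(K)\geq1
\end{equation}
for every non-empty $Z\subseteq Y$.

\section{Properties of admissible pairs}\label{sec:adm}

Consider a pair $(L,U)$ with $L\subseteq Y$ and $A\subseteq U\subseteq V\setminus L$. Here $L$ is the growing side, and $U$ is the part of the graph that is still relevant. We use the notation
\[
S=U\cap N(L),\qquad R=U\setminus S,\qquad M=S\cap K,\qquad W=S\cap Y.
\]
For $Z\subseteq Y\cap U$ define
\begin{equation}\label{eq:f}
f(Z)=k-1-|M|+k|Z|-e(Z)-e(Z,K\cap U)-|Z\cap W|.
\end{equation}
In the graph obtained by contracting $L$ to one vertex, $f(Z)+1$ is the change in quality when that vertex and $Z$ are added to $K\cap U$.

\begin{definition}
The pair $(L,U)$ is admissible if
\begin{itemize}
\item[(A1)] $L$ is non-empty, $G|_L$ is connected, and $N(R)\subseteq S$;
\item[(A2)] $f(Z)\geq0$ for every $Z\subseteq Y\cap U$.
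\end{itemize}
\end{definition}

Taking $Z=\varnothing$ in (A2) shows that every admissible pair satisfies
\begin{equation}\label{eq:M}
|M|\leq k-1.
\end{equation}

\begin{lemma}\label{lm:start}
For every $u\in Y$, the pair $(\{u\},V-u)$ is admissible.
\end{lemma}

\begin{proof}
Here $S=N(u)$ and $R=V\setminus N[u]$, so (A1) holds. Also $|M|=e(u,K)$ and $|Z\cap W|=e(u,Z)$. Hence $f(Z)=q(K\cup Z\cup\{u\})-q(K)-1$, which is non-negative by~\eqref{eq:root}.
\end{proof}

The next two lemmas give two ways to make $U$ smaller.

\begin{lemma}[``Trimming'']\label{lm:trim}
If $(L,U)$ is admissible, then $R\neq\varnothing$, and $G|_R$ has a component with vertex set $R_0$ such that $N[R_0]\subseteq U$ and $(L,N[R_0])$ is admissible.
\end{lemma}

\begin{proof}
We first find a vertex $a\in R$ with $A\subseteq N[a]$. If $A$ is a clique of size $k$, then $A\subseteq K$ and~\eqref{eq:M} give a vertex $a\in A\setminus S$. If $A=N[v]$, then all neighbors of $v$ lie in $K$, so $v$ has no neighbor in $L$ and we take $a=v$.

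Let $R_0$ be the vertex set of the component of $G|_R$ containing $a$, and put $U_0=N[R_0]$. By (A1) we have $N(R_0)\subseteq S$. Thus $A\subseteq U_0\subseteq U$ and $U_0\cap N(L)=N(R_0)$, so $(L,U_0)$ satisfies (A1). For a fixed $Z\subseteq Y\cap U_0$, replacing $U$ by $U_0$ does not increase any of the terms subtracted in~\eqref{eq:f}. So (A2) holds as well.
\end{proof}

\begin{lemma}[``Absorption'']\label{lm:absorb}
Let $(L,U)$ be admissible and $x\in W$. Suppose that
\[
f(Z)+e(x,M)+e(x,Z\cap W)\geq k-1
\]
for every set $Z$ with $x\in Z\subseteq Y\cap U$. Then $(L+x,U-x)$ is admissible.
\end{lemma}

\begin{proof}
Since $x\in Y$, we have $L+x\subseteq Y$ and $A\subseteq U-x$. Mark the objects associated with the new pair by primes. Then
\[
S'=\bigl(S\cup(N(x)\cap U)\bigr)-x,\qquad R'=R\setminus N(x).
\]
The set $L+x$ is connected because $x\in N(L)$. All neighbors of $R'$ lie in $U-x$, so $N(R')\subseteq S'$. This proves (A1).

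Let $Z\subseteq(Y\cap U)-x$. We have
\begin{align*}
|M'|&=|M|+e(x,K\cap U)-e(x,M),\\
|Z\cap W'|&=|Z\cap W|+e(x,Z)-e(x,Z\cap W).
\end{align*}
Substituting these into~\eqref{eq:f} and comparing with the formula for $f(Z+x)$, we obtain
\[
f'(Z)=f(Z+x)-(k-1)+e(x,M)+e(x,Z\cap W).
\]
The right-hand side is non-negative by the assumption, applied to $Z+x$. This proves (A2).
\end{proof}

\section{Properties of the minimal admissible pair}\label{sec:min}

By Lemma~\ref{lm:start}, admissible pairs exist. From now on, $(L,U)$ is an admissible pair with $|U|$ as small as possible.

\begin{lemma}\label{lm:sep}
The set $S$ is a minimal separator of $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:trim} and the minimality of $|U|$, the graph $G|_R$ is non-empty and connected, and $U=N[R]$. So $S=N(R)$, and $R$ is a full component of $G-S$. The connected set $L$ is disjoint from $R\cup S$, and every vertex of $S$ has a neighbor in $L$. Hence $L$ lies in a second full component.
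\end{proof}

By minimality, the assumption of Lemma~\ref{lm:absorb} fails for every $x\in W$. All the quantities involved are integers, so we obtain the following.

\begin{corollary}\label{cor:block}
For every $x\in W$ there is a set $Z_x$ with $x\in Z_x\subseteq Y\cap U$ and
\begin{equation}\label{eq:block}
f(Z_x)+e(x,M)+e(x,Z_x\cap W)\leq k-2.
\end{equation}
\end{corollary}

Fix one such set for each $x\in W$. For an edge $xy$ of $G|_W$, say that $x$ \emph{covers} $xy$ if $y\in Z_x$. Inequality~\eqref{eq:block} bounds the number of edges that $x$ covers. The edges covered by neither end will be accounted for by the terms $f(Z_x)$.

For $X\subseteq W$ and $z\in Y\cap U$, put
\[
a_X(z)=|\{x\in X: z\in Z_x\}|.
\]
For $1\leq t\leq|X|$, define the \emph{level set}
\[
H^X_t=\{z\in Y\cap U: a_X(z)\geq t\}.
\]
Replacing a family of sets by its level sets is a standard device for submodular functions~\cite{Lov}. We need a version that keeps track of the gain.

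\begin{lemma}[``Uncrossing'']\label{lm:uncross}
Let $X\subseteq W$, and let $c_0(X)$ be the number of edges of $G|_X$ covered by neither end. Then
\[
\sum_{x\in X}f(Z_x)\geq c_0(X)+\sum_{t=1}^{|X|}f(H^X_t).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:f}, $f(Z)$ is a constant plus a sum of vertex weights over $Z$, minus $e(Z)$. The families $(Z_x)_{x\in X}$ and $(H^X_t)_{1\leq t\leq|X|}$ have the same number of members, and each vertex $z$ lies in exactly $a_X(z)$ members of each family. So the constants and the vertex weights contribute equally to the two sums.

Consider an edge $zz'$ inside $Y\cap U$, and let $a_X(zz')$ be the number of $x\in X$ with $z,z'\in Z_x$. The number of level sets containing this edge is $\min\{a_X(z),a_X(z')\}$. Therefore
\[
\sum_{x\in X}f(Z_x)-\sum_{t=1}^{|X|}f(H^X_t)
=\sum_{zz'}\bigl(\min\{a_X(z),a_X(z')\}-a_X(zz')\bigr).
\]
Every term on the right is non-negative. If an edge $xy$ of $G|_X$ is covered by neither end, then $Z_x$ contains $x$ but not $y$, and $Z_y$ contains $y$ but not $x$. The term of such an edge is therefore at least~$1$.
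\end{proof}

For $X\subseteq W$, let $c_2(X)$ be the number of edges of $G|_X$ covered by both ends. Let $c_{\mathrm{out}}(X)$ be the number of edges between $X$ and $W\setminus X$ that are covered by their end in $X$.

\begin{lemma}\label{lm:count}
For every $X\subseteq W$,
\[
e(X)+e(X,M)+c_{\mathrm{out}}(X)+c_2(X)+\sum_{t=1}^{|X|}f(H^X_t)\leq(k-2)|X|.
\]
\end{lemma}

\begin{proof}
The sum of $e(x,Z_x\cap W)$ over $x\in X$ counts each edge of $G|_W$ once for each end in $X$ that covers it. Hence this sum equals $e(X)-c_0(X)+c_2(X)+c_{\mathrm{out}}(X)$. Now add the inequalities~\eqref{eq:block} over $x\in X$ and apply Lemma~\ref{lm:uncross}.
\end{proof}

By (A2), the last three terms on the left-hand side of Lemma~\ref{lm:count} are non-negative, so any of them may be omitted.

\section{Estimate for the separator}\label{sec:est}

In this section we show that $S$ satisfies (a) and (b). Put
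\[
j=|M|,\qquad w=|W|,\qquad r=k-1-j,\qquad m=e(W)+e(W,M).
\]
By~\eqref{eq:M} we have $r\geq0$. Lemma~\ref{lm:count} gives $m\leq(k-2)w$ at once, which is enough for (b) when $r\leq1$. For larger $r$ we need to save another $\binom r2$ edges.

\begin{lemma}\label{lm:sharp}
If $w\geq r$, then $m\leq(k-2)w-\binom r2$.
\end{lemma}

\begin{proof}
Write $a=a_W$ and $H_t=H^W_t$. Let $T$ consist of $r$ vertices of $W$ with the largest values of $a$, with ties broken arbitrarily. Put
\[
\mu=\sum_{x\in T}\bigl(w-a(x)\bigr).
\]
Thus $\mu$ is the number of ordered pairs $(x,y)\in T\times W$ with $x\notin Z_y$. We apply Lemma~\ref{lm:count} twice.

\emph{First, take $X=W$.} By~\eqref{eq:root} and~\eqref{eq:f}, every $Z\subseteq Y\cap U$ satisfies $f(Z)\geq r-|Z\cap W|$. By the choice of $T$, each set $H_t\cap W$ either contains $T$ or is contained in $T$. In both cases
\[
f(H_t)\geq|T\setminus H_t|,
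\]
by (A2) in the first case and by the preceding bound in the second. A vertex $x\in T$ is missing from exactly $w-a(x)$ of the sets $H_1,\dots,H_w$. Hence $\sum_t f(H_t)\geq\mu$, and Lemma~\ref{lm:count} gives
\begin{equation}\label{eq:first}
m\leq(k-2)w-\mu-c_2(W).
\end{equation}

\emph{Second, take $X=W\setminus T$.} Lemma~\ref{lm:count} gives
\[
e(X)+e(X,M)+c_{\mathrm{out}}(X)\leq(k-2)(w-r).
\]
An edge that is counted by $m$ but not by this left-hand side is of one of three types:
\begin{itemize}
\item an edge between $T$ and $M$, of which there are at most $rj$;
\item an edge $xy$ with $x\in T$, $y\in W$ and $x\notin Z_y$, of which there are at most $\mu$;
\item an edge inside $T$ covered by both ends, of which there are at most $c_2(W)$.
\end{itemize}
Consequently,
\begin{equation}\label{eq:second}
m\leq(k-2)(w-r)+rj+\mu+c_2(W).
\end{equation}

Adding~\eqref{eq:first} and~\eqref{eq:second}, we get
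\[
2m\leq2(k-2)w-r(k-2-j)=2(k-2)w-r(r-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lm:sep}, $S$ is a minimal separator. Let $X\subseteq S$. By Lemma~\ref{lm:count}, at most $(k-2)|X\cap W|$ edges of $G|_X$ have an end in $W$. The other edges lie in $X\cap M$, which has at most $k-1$ vertices, so there are at most $\frac{k-2}{2}|X\cap M|$ of them. This proves (a).

If $|S|=k-2$, then the bound in (b) equals $\binom{k-2}{2}$, and there is nothing to prove. If $|S|\geq k-1$, then $w\geq r$, and Lemma~\ref{lm:sharp} gives
\[
e(S)\leq m+\binom j2\leq(k-2)w+\binom j2-\binom r2.
\]
Since $j+r=k-1$, we have $\binom j2-\binom r2=(k-2)j-\binom{k-1}{2}$. As $|S|=w+j$, this proves (b).
\end{proof}

\section{Forest and bipartite cuts}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that $G$ contains a triangle, and apply Theorem~\ref{thm:main} with $k=3$. Since $G$ is connected, $S\neq\varnothing$, and (b) gives $e(S)\leq|S|-1$. By (a), no component of $G|_S$ has more edges than vertices, so each contains at most one cycle.

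If $G$ is triangle-free, choose non-adjacent vertices $u$ and $v$. The cut $N(u)$ is independent and contains a minimal separator, which has the required properties.
\end{proof}

The next lemma is a quantitative version of a familiar fact: separators are connected when triangles generate the cycle space (compare~\cite{Tim}).

\begin{lemma}\label{lm:comp}
If $S$ is a minimal separator of $G$, then $G|_S$ has at most $b(G)+1$ components.
\end{lemma}

\begin{proof}
Let $C$ and $C'$ be two full components of $G-S$, and let $S_1,\dots,S_c$ be the components of $G|_S$. Define a linear map $\varphi$ from the cycle space to $\mathbb F_2^c$ whose $i$-th coordinate is the parity of the number of edges between $C$ and $S_i$.

A triangle that uses an edge between $C$ and $S$ uses exactly two such edges, and they end in the same $S_i$. So $\varphi$ vanishes on triangles, and its image has dimension at most $b(G)$.

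For $i\geq2$, join a vertex of $S_1$ to a vertex of $S_i$ by one path with interior in $C$ and another with interior in $C'$. The resulting cycle is mapped to the sum of the first and the $i$-th unit vectors. Hence the image has dimension at least $c-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
If $G$ is disconnected, take the empty cut. Otherwise take $S$ from Theorem~\ref{thm:three}. Since $e(S)<|S|$, some component of $G|_S$ is a tree. By Lemma~\ref{lm:comp} there are at most $b(G)$ other components, and each contains at most one cycle.
\end{proof}

\begin{remark}\label{rmk:planar}
A forest cut of a graph is also a forest cut of each of its spanning subgraphs. A planar graph with fewer than $3n-6$ edges is a spanning subgraph of a triangulation with one edge deleted. The latter graph has $3n-7$ edges, and its triangular faces generate its cycle space. Thus Theorem~\ref{thm:cycles} implies Conjecture~\ref{cnj:forest} for planar graphs.
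\end{remark}

For Theorem~\ref{thm:bip} we use an observation from~\cite{BNS}: an independent set $I$ together with an independent cut of $G-I$ forms a bipartite cut of $G$. For $4$-colorable graphs the theorem also follows from the Kempe chain count used for uniquely colorable graphs~\cite{Xu}.

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Since the fractional chromatic number is at most $4$, there is a random independent set $I$ that contains each vertex with probability exactly $1/4$. Each edge has an end in $I$ with probability $1/2$, so
\[
\mathbb E\bigl[\,2|V\setminus I|-e(V\setminus I)\bigr]=\frac{3n-|E|}{2}>3.
\]
Hence $e(V\setminus I)\leq2|V\setminus I|-4$ for some $I$; in particular, $|V\setminus I|\geq2$. By Theorem~\ref{thm:CY}, $G-I$ has an independent cut $S$. Then $I\cup S$ is a bipartite cut of $G$.
\end{proof}

\section{Conclusion}

The threshold $kn-\binom{k+1}{2}$ governs the number of edges in a minimal separator for every $k$, although for large $k$ it governs neither the degeneracy nor the chromatic number. We do not know whether the assumption $K_k\subseteq G$ can be removed from Theorem~\ref{thm:main} for $k\geq4$ without changing the additive constant.

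The gap between Theorem~\ref{thm:three} and Conjecture~\ref{cnj:forest} consists of vertex-disjoint cycles in a disconnected separator. Such cycles cannot be removed by using the separator alone, as the Cartesian product $K_4\,\square\,K_3$ shows. It has $12$ vertices and $30=3\cdot12-6$ edges. The neighborhood of each vertex is a minimal separator consisting of a triangle and a disjoint edge, so the conclusion of Theorem~\ref{thm:three} holds.

Yet this graph has no forest cut. Indeed, split the complement of a forest cut into two non-empty sides with no edges between them. Each of the three copies of $K_4$ keeps at least two vertices, all on one side, and some side meets only one copy. Two vertices of that side have four neighbors in the other copies. These four vertices must lie in the cut, and they form a cycle. A proof of Conjecture~\ref{cnj:forest} will therefore have to deal with extremal graphs that the edge count of separators does not detect.

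\end{document}
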